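\documentclass[12pt]{amsart}
\usepackage{amssymb,array}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{say}[theorem]{}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\title{Stable rigidity of finite subgroups of the plane Cremona group}
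\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that, outside a short list of families, a finite group acting minimally on a del Pezzo surface of degree at most $3$ is determined up to conjugacy in the plane Cremona group by its stable conjugacy class. We also describe the stable conjugacy classes for two kinds of conic bundles.
\end{abstract}
\maketitle

\section{Introduction}
We work over an algebraically closed field $\Bbbk$ of characteristic $0$. Adding variables embeds the Cremona group $\Cr_2(\Bbbk)$ in $\Cr_N(\Bbbk)$. Two subgroups of $\Cr_2(\Bbbk)$ are \emph{stably conjugate} if they become conjugate in some $\Cr_N(\Bbbk)$. Every finite subgroup $G\subset\Cr_2(\Bbbk)$ has a \emph{minimal model} $(X,G)$. By this we mean a del Pezzo surface with $\rk\Pic(X)^G=1$ or a $G$-conic bundle with $\rk\Pic(X)^G=2$ (see \cite{DI}).

\begin{question}\label{question}
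When are stably conjugate finite subgroups of $\Cr_2(\Bbbk)$ conjugate?
\end{question}

The question has mostly been studied when one of the groups is linear. Using the invariant $H^1(G,\Pic(X))$ of \cite{BP}, Prokhorov \cite[Theorem 1.2]{Pr} proved that a minimal $G$-del Pezzo surface of degree $\le4$ is not stably linearizable, with one possible exception of degree $4$. Tschinkel and Zhang \cite{TZ} showed that this exception is stably linearizable. For an earlier example of degree $6$ see \cite{LPR}, and for the list of linearizable groups see \cite{PSY}.

Without stabilization much more is known: by the equivariant Segre--Manin theorem, a group acting minimally on a del Pezzo surface of degree $\le3$ has no other minimal model \cite[\S7]{DI}. Our main result is a stable version of this. It extends the conclusion of Prokhorov's theorem in degree $\le 3$ from linear actions to actions on arbitrary rational surfaces. The notation for groups is explained in \ref{notation}.

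\begin{theorem}\label{main}
Let $(X,G)$ be a minimal $G$-del Pezzo surface of degree $d\le3$. If $d=3$, assume that $G\not\simeq\Sym_3$. Let $(X',G')$ be a minimal model of a subgroup of $\Cr_2(\Bbbk)$ stably conjugate to $G$. Then:
\begin{enumerate}
\item[(i)] $(X',G')$ is a minimal del Pezzo surface of the same degree $d$.
\item[(ii)] There is an isomorphism $X\to X'$ carrying $G$ onto $G'$, unless both pairs belong to the same row of the table below.
\item[(iii)] In the latter case, the elliptic curves fixed by corresponding elements of $G$ and $G'$ are isogenous. This leaves at most countably many possibilities for $(X',G')$.
\end{enumerate}
\end{theorem}

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|l|l}
No.&$d$&$X$&$G$\\\hline
1&1&$y^2=x^3+av^4x+bv^6+u^nv^{6-n}$&$\mu_n$, $n=5,6$\\
2&2&$w^2=z^4+x^4+ax^2y^2+y^4$&$G\hookrightarrow\Pi$\\
3&2&$w^2=z^3x+x^4+ax^2y^2+y^4$&$\mu_6$\\
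4&2&$w^2=x^4+y^4+z^4+ax^2y^2+b(x^2+y^2)z^2$&$\DD_4$; $\Sym_4$ if $a=b$\\
5&3&$w^3=x^3+y^3+z^3+axyz$&$Z(H_3)\subset G\subset H_3\rtimes\mu_2$\\
6&3&$zw^2=x^3+y^3+z^3+axyz$&$\mu_6$, $\Sym_3\times\mu_2$\\
7&3&$x^3+x(y^2+z^2+w^2)+ayzw=0$&$\Sym_4$
\end{tabular}
\end{center}
\medskip

In each row $G$ acts on the whole family. So stable conjugacy implies conjugacy for every pair in Theorem \ref{main} that does not vary in moduli. Examples are $\Sym_5$ on the Clebsch cubic and $PSL_2(\FF_7)$ on the double plane branched over the Klein quartic.

Conic bundles are treated in \S\ref{section-conic}. Theorem \ref{conic-1} and Corollary \ref{dp-high} give the following statement, which does not refer to a model.

\begin{corollary}
If a non-trivial element of a finite group $G\subset\Cr_2(\Bbbk)$ fixes a curve of genus $\ge3$, then every subgroup of $\Cr_2(\Bbbk)$ stably conjugate to $G$ is conjugate to $G$.
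\end{corollary}

The same holds in genus $2$, apart from one configuration. Theorem \ref{conic-2} determines the stable conjugacy classes of the exceptional conic bundles that occur in \cite[\S8]{Pr}. Some of these are birationally superrigid and yet stably conjugate without being conjugate.

We do not answer Question \ref{question} completely. We do not know whether non-isomorphic pairs in a row of the table can be stably conjugate. We leave aside $\Sym_3$ on cubic surfaces, quartic del Pezzo surfaces, and conic bundles whose fixed curves have maximal genus $1$. Stable linearizability of the binary dihedral conic bundles of \cite[Theorem 8.3]{Pr} with $K_X^2\le1$ is not decided either.

The proof goes as follows. Fixed curves of positive genus are classical conjugacy invariants \cite{BB}, \cite{dF}, \cite{Bl}. In \S\ref{section-prelim} we find how much of them survives stabilization. In \S\ref{section-dp} we reduce Theorem \ref{main} to the case where all these curves are elliptic. In \S\ref{section-3}--\S\ref{section-1} we recover the pair $(X,G)$ degree by degree. We take the full automorphism groups of the surfaces from \cite{Do}. The minimal subgroups are tabulated in \cite[\S6]{DI}, but we derive them again because we need their fixed loci.

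\section{Preliminaries}\label{section-prelim}
\begin{say}{\bf Notation.}\label{notation}
\begin{itemize}
\item $\mu_n$ is the cyclic group of order $n$, and $\DD_n$ is the dihedral group of order $2n$.
\item $\mathbf Q_8$ is the quaternion group, and $H_3$ is the Heisenberg group of order $27$.
\item $\Pi$ is the central product of $\mu_4$ and $\DD_4$, and $M_{16}$ is the modular group of order $16$. The maximal subgroups of $\mu_4\wr\mu_2$ are $\mu_4^2$, $\Pi$ and $M_{16}$.
\item A \emph{homology} is a non-trivial projective transformation of finite order fixing a hyperplane pointwise.
\item $\Eu$ is the topological Euler number.
\end{itemize}
Surfaces are smooth, projective and rational, and actions on them are faithful. Given stably conjugate groups, we identify them by the conjugation. Their models $X$, $X'$ are then \emph{stably birational}: there is a $G$-birational map $X\times\PP^r\dashrightarrow X'\times\PP^r$, with trivial action on $\PP^r$.
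\end{say}

\begin{say}{\bf Special curves.}
An irreducible curve $C$ of positive genus on a $G$-surface is \emph{special} if the subgroup $I(C)\subset G$ fixing it pointwise is non-trivial. Then $C$ is smooth and $I(C)$ is cyclic. We call $|I(C)|$ the \emph{index} of $C$, and the non-trivial elements of $I(C)$ \emph{special}.
\end{say}

\begin{theorem}[{\cite[1.1, 1.2, 2.3.1]{BP}}]\label{BP}
An automorphism $\sigma$ of prime order $p$ of $X$ fixes at most one curve of positive genus $g$. Putting $g=0$ if there is none, one has $H^1(\langle\sigma\rangle,\Pic(X))\simeq(\ZZ/p\ZZ)^{2g}$.
\end{theorem}

Let $\sigma$ act on a smooth projective variety $Y$ and put $N=1+\sigma+\dots+\sigma^{p-1}$. Then $H^1(\langle\sigma\rangle,\Pic(Y))=\ker N/(1-\sigma)\Pic(Y)$. For a component $Z$ of $Y^\sigma$, restriction of line bundles therefore defines
\[
\res_Z:H^1(\langle\sigma\rangle,\Pic(Y))\longrightarrow\Pic(Z)[p].
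\]
The next lemma is a form of the known relation between $H^1$, the equivariant Brauer group and fixed curves (cf.\ \cite{Sh}, \cite{KT}).

\begin{lemma}\label{injective}
If $\sigma$ fixes a curve $C\subset X$ of positive genus, then $\res_C$ is injective.
\end{lemma}
\begin{proof}
Let $D$ be a divisor with $N(D)=\dv(f)$ and $\mathcal O(D)|_C$ trivial. The constant $\sigma^*f/f$ equals $1$, because the order of $f$ along $C$ is divisible by $p$. So $f$ lies in $K=\Bbbk(X)^\sigma$. We claim that the cyclic algebra $\alpha=(\Bbbk(X)/K,\sigma,f)$ is unramified.

Let $v$ be a divisorial valuation of $K$, and let $x\in X$ be the center of an extension of $v$. Choose an equation $\psi$ of $D$ near the orbit of $x$. In $\alpha$ we may replace $f$ by $u=f/N(\psi)$, which is a unit at $x$. If $v$ is unramified in $\Bbbk(X)$, the residue of $\alpha$ vanishes. Otherwise $x\in X^\sigma$, and it suffices to show that $u(x)$ is a $p$-th power. This is clear for a closed point. If $x$ is the generic point of a fixed curve $Z$, then $\dv(u|_Z)=p\,(D-\dv\psi)|_Z$. The torsion bundle $\mathcal O(D)|_Z$ is trivial, since $Z=C$ or $Z\simeq\PP^1$. This proves the claim.

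The field $K$ is rational by Castelnuovo's theorem, so $\alpha=0$ and $f=N(f_1)$ for some $f_1$. Then $N(D-\dv f_1)=0$. Divisors form a permutation module, so $D-\dv f_1$ lies in the image of $1-\sigma$.
\end{proof}

\begin{proposition}\label{transfer}
Let $(X,G)$ and $(X',G)$ be stably birational. There is a $G$-equivariant bijection $C\mapsto C'$ between their special curves, with $I(C)=I(C')$ and $g(C)=g(C')$. There are finite morphisms
\[
\varphi_C:C\to C'\quad\text{with}\quad\varphi_{hC}\circ h=h\circ\varphi_C\quad(h\in G).
\]
For $H\subset G$ there are identifications $H^1(H,\Pic(X))=H^1(H,\Pic(X'))$, compatible with restriction to subgroups, under which $\res_C=\varphi_C^*\circ\res_{C'}$.
\end{proposition}
\begin{proof}
Take a smooth projective $Y$ with equivariant birational morphisms to $X\times\PP^r$ and $X'\times\PP^r$. The module $\Pic(Y)$ is the direct sum of $\Pic(X)$ and a permutation module, and likewise for $X'$. So pull-back identifies the groups $H^1$, as in \cite[2.5]{BP}.

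Let $\sigma\in I(C)$ have prime order. The proper transform $D\subset Y$ of $C\times\PP^r$ is a component of $Y^\sigma$. The map $\Pic(C)\to\Pic(D)$ is injective, so $\res_D\ne0$ by Theorem \ref{BP} and Lemma \ref{injective}. Hence the image of $D$ in $X'^\sigma$ is neither a point nor a rational curve. It is thus a special curve $C'$, and $g(C')=g(C)$ by Theorem \ref{BP}.

The general fiber of $D\to C$ is rational, so $D\to C'$ factors through a finite morphism $\varphi_C$. The construction commutes with $G$, whence $I(C)\subset I(C')$. Exchanging $X$ and $X'$ finishes the proof.
\end{proof}

\begin{corollary}\label{curves}
If $g(C)\ge2$, then $\varphi_C$ is an isomorphism. If $g(C)=1$, then $C$ and $C'$ are isogenous, and their common stabilizer acts on their regular $1$-forms by the same character. In particular, an element acts on $C$ as a translation of order $n$ if and only if it does so on $C'$.
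\end{corollary}

The order of this character will be called the \emph{rotation order} of $C$. Recall that a translation of order $n$ preserves a line bundle of degree $e$ only if $n\mid e$.

We also need a variant of the argument of Koll\'ar and Szab\'o \cite{KS}.

\begin{lemma}\label{central}
Let $(X,G)$ and $(X',G)$ be stably birational, and let $\epsilon$ be a central involution of a subgroup $H\subset G$. Suppose that $X^\epsilon$ has an $H$-invariant component which is a point or a rational curve. Then $X'^\epsilon$ contains an $H$-invariant point or rational curve.
\end{lemma}
\begin{proof}
At an isolated fixed point $\epsilon$ acts as $-1$. After blowing it up we may assume that the component is a rational curve $Z$. The map $X\times\PP^r\dashrightarrow X'$ is defined at the generic point of the divisor $Z\times\PP^r$. Take the image of this divisor.
\end{proof}

\begin{say}{\bf Special curves on conic bundles.}\label{cb}
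Let $X\to B\simeq\PP^1$ be a $G$-conic bundle. Let $G_F$ be the kernel of the action on $B$, and put $G_B=G/G_F$. A special curve dominates $B$, so special elements lie in $G_F\subset PGL_2(\Bbbk(B))$. Consider the homomorphism
\[
\det:G_F\longrightarrow\Bbbk(B)^*/\Bbbk(B)^{*2}
\]
(cf.\ \cite{Be}). Let $\Delta_h\subset B$ be the set where $\det h$ has odd order. Thus $\Delta_{hh'}$ is the symmetric difference of $\Delta_h$ and $\Delta_{h'}$.

If $h^2\ne1$, the ratio of the eigenvalues of $h$ is a constant other than $\pm1$, so both eigenvalues lie in $\Bbbk(B)$. Then $h$ fixes two sections, is not special, and $\Delta_h=\emptyset$. If $h$ is an involution, the horizontal part $C_h$ of $X^h$ is the double cover of $B$ branched at $\Delta_h$. So $h$ is special exactly when $|\Delta_h|\ge4$. Each invariant component of a fiber carries two fixed points, and those which are smooth on the fiber lie on $C_h$. Hence $\Delta_h$ is the set of fibers whose components are interchanged by $h$, and $C_h$ meets them at their nodes.

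Suppose that there is a special curve. Then $\det$ is non-trivial, and every element outside its kernel is an involution. The list of finite subgroups of $PGL_2$ leaves
\[
G_F\simeq\mu_2,\qquad\mu_2^2,\qquad\text{or}\qquad\DD_m\quad(m\ge3).
\]
In the last case the special elements are the $m$ reflections, all with the same $\Delta_h$. Every special curve has index $2$, and its stabilizer preserves a line bundle of degree $2$ on it.
\end{say}

\section{Group actions on del Pezzo surfaces}\label{section-dp}
\begin{say}\label{lefschetz}
Let $(X,G)$ be a minimal $G$-del Pezzo surface of degree $d$. By \cite[Theorem 1.2]{Pr} it has a special curve if $d\le3$, and none if $d\ge5$. Let $\tr(h)$ be the trace of $h\in\Aut(X)$ on $K_X^\perp\subset\Pic(X)$. The Lefschetz formula and minimality give
\[
\Eu(X^h)=\tr(h)+3,\qquad\sum_{h\in G}\tr(h)=0.
\]
\end{say}

\begin{say}\label{dp}
The special curves can be read off from the anticanonical model.

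If $d=4$, plane curves on $X\subset\PP^4$ are rational, so a special element is a homology. A homology preserving a smooth intersection of two quadrics is one of the five sign changes of the diagonalizing coordinates. These involutions commute, and the fixed locus of each on $X$ is an elliptic hyperplane section.

If $d=3$, a special element is again a homology. The equation is $w^3=f_3(x,y,z)$ or $zw^2=f_3(x,y,z)$, and the curve $w=0$ has index $3$ or $2$.

If $d=2$, then $X$ is a double plane branched over a smooth quartic. The Geiser involution $\gamma$ fixes a non-hyperelliptic curve of genus $3$. Any other special element induces a homology of $\PP^2$ and fixes the elliptic curve over its axis. The index is $2$, $3$ or $4$.

If $d=1$, then $X$ is given by $y^2=x^3+f_4(u,v)x+f_6(u,v)$, and $\Aut(X)$ is the stabilizer of $(f_4,f_6)$ in $GL_2(\Bbbk)$. A non-scalar element can fix only a member of $|-K_X|$. A scalar of prime order is either the Bertini involution $-1$, or has order $3$ and then $f_4=0$. The former fixes a non-hyperelliptic curve of genus $4$, and the latter fixes the genus $2$ curve $x=0$.

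In all cases an elliptic special curve lies in $|-K_X|$. So its stabilizer preserves a line bundle of degree $d$ on it.
\end{say}

\begin{lemma}\label{cover}
Let $C\subset X$ be a $G$-invariant special curve and put $L=-K_X|_C$. Assume that $g(C)\ge2$, or that $(d,|I(C)|)$ is $(3,3)$ or $(2,4)$. Then $(X,G)$ is determined up to isomorphism by $(C,L)$ and the subgroup $G/I(C)\subset\Aut(C,L)$.
\end{lemma}
\begin{proof}
In each case $X$ is a weighted hypersurface $t^m=\psi$, where $m=|I(C)|$, $C=\{t=0\}$, and $\psi$ is a form in the other variables. The ring $\bigoplus H^0(C,L^n)$ is generated by these variables with the single relation $\psi$. Therefore every isomorphism of pairs $(C,L)$ extends to the surfaces. The extension is unique up to the covering group $\mu_m=I(C)$, which lies in $G$.
\end{proof}

\begin{corollary}\label{dp-high}
If $X$ has a special curve of genus $\ge2$, then every minimal pair $(X',G)$ stably birational to $(X,G)$ is isomorphic to it, up to an automorphism of $G$.
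\end{corollary}
\begin{proof}
By \ref{dp} such a curve $C$ is $G$-invariant, and is either non-hyperelliptic or of index $3$. Since $C'\simeq C$, the model $X'$ is not a conic bundle by \ref{cb}. So it is a del Pezzo surface of the same type. The bundle $L$ is $K_C$ or the unique $g^1_3$, so it is preserved by the equivariant isomorphism $\varphi_C$. Apply Lemma \ref{cover}.
\end{proof}

We may now assume that all special curves are elliptic. If $X'$ is a minimal del Pezzo surface of smaller degree than $X$, we exchange the two surfaces. So parts (i) and (ii) of Theorem \ref{main} follow from the next statement, which is proved in \S\ref{section-3}--\S\ref{section-1}.

\begin{proposition}\label{reduction}
Parts {\rm(i)} and {\rm(ii)} of Theorem {\rm\ref{main}} hold if all special curves are elliptic and the model $X'$ is a conic bundle or a del Pezzo surface of degree $\ge d$.
\end{proposition}

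Part (iii) follows from Corollary \ref{curves}. Indeed, an isogeny class is countable, $\Aut(X')$ is finite, and in each row the special curves determine the surface up to finitely many choices. For the last assertion use $u=0$ in row 1, $z=0$ in rows 2 and 3, $z=0$ and $x=0$ in row 4, and $w=0$ in rows 5 and 6. In row 7 the curve $z=w$ is the double cover of $\PP^1$ branched at $0,\pm i,-a/2$.

\section{Cubic surfaces}\label{section-3}
\begin{say}\label{cubics}
Let $d=3$. Since no line among the $27$ is invariant, $G$ is not a $2$-group. By \cite[\S9.5]{Do} the group $\Aut(X)$ is then one of the following:
\begin{itemize}
\item $\mu_3^3\rtimes\Sym_4$, for the Fermat cubic;
\item $H_3\rtimes\mu_2$ or $H_3\rtimes\mu_4$, for the other cubics $w^3=f_3(x,y,z)$;
\item $\Sym_5$, for the Clebsch cubic;
\item $\Sym_3\times\mu_2$ or $\Sym_4$, for surfaces of rows 6 and 7;
\item $\Sym_3$.
\end{itemize}
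The groups of homologies of order $3$ are the center of $H_3$ and the four coordinate subgroups of $\mu_3^3$. In particular, special elements of order $3$ commute.
\end{say}

\begin{say}{\bf Case where there is a curve of index $3$.}
By \ref{cb} and \ref{dp}, $X'$ is a minimal cubic. It has the same number $k$ of curves of index $3$. If $k\ge2$, both surfaces are Fermat cubics. Any three coordinate subgroups generate $\mu_3^3$, so $k\ne3$.

If $k=4$, then $G$ is the preimage of a subgroup of $\Sym_4$. This subgroup is determined up to conjugacy by the action of $G$ on the four curves.

If $k=2$, then by Sylow's theorem $G$ is conjugate to $\mu_3^2\rtimes\bar G$, where $\mu_3^2$ acts on the first two coordinates and $\bar G\subset\langle(12),(34)\rangle$. The five possibilities differ in the order of $G$, in whether the two curves are interchanged, or in whether there is a special involution. Proposition \ref{transfer} preserves these data.

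Let $k=1$, and let $E$ be the curve. Take a flex as the origin, so that $\Aut(E,L)=E[3]\rtimes\Aut(E,0)$. By Lemma \ref{cover} it suffices to determine $E$ and the conjugacy class of $\bar G=G/I(E)$. If the rotation order is at most $2$, both pairs are in row 5. If it is $4$, then $j(E)=1728$ and $\mu_4$ acts irreducibly on $E[3]$. So $\bar G$ is conjugate to $\mu_4$ or $E[3]\rtimes\mu_4$.

Suppose that the rotation order is divisible by $3$. Then $j(E)=0$ and $\bar G$ contains a map $P\mapsto\omega P+c$, with $\omega$ of order $3$. If such a map fixes a flex, it is conjugate to a coordinate homology of the Fermat curve and produces a second curve of index $3$. So $c\notin(1-\omega)E[3]$ for all such maps. Consequently the translations in $\bar G$ lie in $(1-\omega)E[3]$. The rotation order is not $6$, because $P\mapsto-\omega^2P+c$ fixes a flex, and hence so does its square. The six admissible values of $c$ give conjugate maps. Thus there is one conjugacy class of $\bar G$ of order $3$ and one of order $9$.

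Outside row 5, the pair is therefore determined by $|G|$ and the rotation order, and these are the same for $X'$.
\end{say}

From now on all special curves have index $2$.

\begin{lemma}\label{cubic-list}
One of the following holds:
\begin{enumerate}
\item[(a)] $G\simeq\Sym_3$;
\item[(b)] $G\simeq\Sym_4$ is generated by special involutions, and $(X,G)$ is in row $7$;
\item[(c)] an element of $G$ acts on a special curve as a translation of order $3$. Either $(X,G)$ is in row $6$, or $|G|\in\{18,36,72,120\}$ and $|G|$ determines $(X,G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $G$ contains a special involution and no homology of order $3$. We note two normal forms. A group $\Sym_4$ generated by homologies acts through the sum of its reflection representation and a trivial one, and its invariant smooth cubics form row 7. If a special involution $w\mapsto-w$ commutes with an element acting on its curve as a translation of order $3$, diagonalizing this element gives the equation of row 6.

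Let $\Aut(X)=H_3\rtimes\mu_2$ or $H_3\rtimes\mu_4$. The group $G\cap H_3$ avoids the center, so it has order $3$. Since $\mu_4$ acts irreducibly on $H_3/Z(H_3)$ and $\mu_2$ acts as $-1$, we get $G\simeq\Sym_3$.

Let $\Aut(X)=\Sym_5$, $\Sym_4$, $\Sym_3\times\Sym_2$ or $\Sym_3$. The special involutions are the transpositions. A subgroup which contains one and is not a $2$-group is $\Sym_3$, $\Sym_4$, $\langle(123),(45)\rangle$, $\Sym_3\times\Sym_2$ or $\Sym_5$. The element $(123)$ preserves the cubic form and has eigenvalues $1,\omega,\omega^2$ on the plane fixed by $(45)$. So it acts on the corresponding curve as a translation.

Finally, let $X$ be the Fermat cubic. Put $T=G\cap\mu_3^3$ and $\bar G=G/T\subset\Sym_4$. The group $\bar G$ contains a transposition. If $T=1$, we get (a) or (b). Otherwise identify $\mu_3^3$ with the vectors of sum zero in $\FF_3^4$. Up to signs and permutations the non-zero vectors are $(1,1,1,0)$, $(1,-1,0,0)$ and $(1,1,-1,-1)$, and the first is a homology. Hence $T$ is conjugate to one of
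\[
\langle(1,1,-1,-1)\rangle,\quad\langle(1,-1,0,0)\rangle,\quad\langle(1,-1,0,0),(0,0,1,-1)\rangle.
\]
In each case $\bar G$ lies in the stabilizer $\DD_4$ of the partition $12|34$. By Sylow's theorem we may assume that $G=T\rtimes\bar G$, with $\bar G$ permuting the coordinates.

In the first case the line $x+y=z+w=0$ is invariant, which is impossible. In the second, $\bar G$ is $\langle(12)\rangle$, $\langle(34)\rangle$ or $\langle(12),(34)\rangle$, giving (a) or row 6. In the third, $\bar G$ is conjugate to $\langle(34)\rangle$, $\langle(12),(34)\rangle$ or $\DD_4$. Since $(1,-1,0,0)$ translates the curve fixed by $(34)$, we get (c).
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{reduction}} for $d=3$]
Only cases (b) and (c) remain. On a conic bundle or a quartic surface, the special involutions generate an abelian or dihedral group, and no element translates a special curve with order $3$. So $X'$ is a minimal cubic. Now apply Lemma \ref{cubic-list} to both surfaces.
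\end{proof}

\section{Del Pezzo surfaces of degree $2$}\label{section-2}
\begin{say}
Let $X$ be the double plane $w^2=f(x,y,z)$ with branch curve $Q$. Since all special curves are elliptic, $\gamma\notin G$ and $G$ embeds in $\Aut(Q)$. By \cite[\S6.5]{Do}, $\Aut(Q)$ is cyclic of order $1$, $2$, $3$, $6$ or $9$, or is one of
\[
\mu_2^2,\quad\Sym_3,\quad\DD_4,\quad\Pi,\quad\Sym_4,\quad\Pi\rtimes\mu_3,\quad\mu_4^2\rtimes\Sym_3,\quad PSL_2(\FF_7).
\]
Each of the last three groups occurs for a single curve, the last two for the Fermat and Klein quartics. The groups of homologies of order $4$ are the centers of $\Pi$ and $\Pi\rtimes\mu_3$, and the three coordinate subgroups for the Fermat quartic. An element of order $3$ is a homology exactly when $\Aut(Q)$ is cyclic or $\Pi\rtimes\mu_3$.
\end{say}

\begin{say}{\bf Case where there is a curve of index $4$.}
By \ref{cb} and \ref{dp}, $X'$ is a minimal del Pezzo surface of degree $2$. Write $f=z^4+f_4(x,y)$ and $E=\{z=0\}$.

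First let $E$ be the only curve of index $4$. The subgroup $\bar G=G/I(E)$ of $\Aut(E,L)=E[2]\rtimes\Aut(E,0)$ does not contain the image $\iota$ of $\gamma$. If the rotation order is at most $2$, we are in row 2. If it is divisible by $3$, then $j(E)=0$, $\Aut(E,L)=\Alt_4\times\langle\iota\rangle$, and $\bar G$ is $\mu_3$ or $\Alt_4$. By Lemma \ref{cover} this gives one pair with $|G|=12$ and one with $|G|=48$.

The rotation order cannot be $4$. Indeed, we could then take $f_4=x^4+y^4$. Eight elements of $\Aut(E,L)$ rotate with order $4$. Four of them send $(x,y,w)$ to $(y,\pm ix,\pm w)$ and have square $\iota$. The others send it to $(\pm ix,y,w)$ or $(x,\pm iy,w)$ and produce a second curve of index $4$.

Now let there be several curves of index $4$. Then $Q$ is the Fermat quartic, and we may assume that $G$ contains the group $T\simeq\mu_4^2$ generated by $y\mapsto iy$ and $z\mapsto iz$. It does not contain $x\mapsto ix$, as the product of the three is $\gamma$. So $G$ preserves the line $x=0$. Hence $G$ is $T$, $\langle T,s\rangle$ or $\langle T,\gamma s\rangle$, where $s$ exchanges $y$ and $z$. Of the last two groups, only $\langle T,s\rangle$ has a special involution outside $T$.

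Proposition \ref{transfer} distinguishes these five pairs from one another and from row 2.
\end{say}

\begin{say}{\bf Case where there is a curve of index $3$ and none of index $4$.}
Write $f=z^3x+f_4(x,y)$ and $E=\{z=0\}$.

Suppose that $E$ is invariant. Then $G$ is cyclic of order $3$, $6$, $9$ or $12$. It preserves the tangent line $x=0$ to $Q$ at the center of the homology. By minimality it interchanges the two $(-1)$-curves over this line, so its order is even. Diagonalizing, we may take $f_4=x^4+ax^2y^2+y^4$, with the Sylow $2$-subgroup generated by $(x,\lambda y,z,\pm w)$. As the curves $x=0$, $w=\pm y^2$ are interchanged, this element is $(x,-y,z,-w)$ or $(x,\pm iy,z,w)$. The latter gives a curve of index $4$. So we are in row 3, and the involution of $G$ translates $E$.

If $E$ is not invariant, then $\Aut(Q)=\Pi\rtimes\mu_3$ and $G$ contains all Sylow $3$-subgroups of $\Aut(X)$. They generate a group $H\simeq SL_2(\FF_3)$. The quotient $\Aut(X)/H\simeq\mu_2^2$ is generated by $\gamma$ and a special element $h$ of order $4$. So $G=H$ or $G=\langle H,\gamma h\rangle$.

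The model $X'$ has a curve of index $3$, so it is a del Pezzo surface of degree $2$ or $3$. On a cubic, special curves admit no translations of order $2$ from $G$, and special elements of order $3$ commute. Hence the degree is $2$, and $|G|\in\{6,24,48\}$ distinguishes the three possibilities.
\end{say}

From now on all special curves have index $2$.

\begin{lemma}\label{two-list}
Every involution of $G$ is special. Either $G$ is $\mathbf Q_8$ or $\Pi$ \textup(row $2$\textup), or $G$ is $\DD_4$ or $\Sym_4$ \textup(row $4$\textup), or $G$ is one of
\[
M_{16},\quad\mu_4\wr\mu_2,\quad\mu_4^2\rtimes\Sym_3,\quad PSL_2(\FF_7).
\]
Each of the last four groups occurs for at most one pair $(X,G)$.
\end{lemma}
\begin{proof}
No element of $G$ induces a homology of order $3$, so the orders of non-trivial elements are among $2,3,4,7,8$. We compute the trace and the determinant of $h\in G$ on the rank $7$ lattice $K_X^\perp$, where $\gamma$ acts as $-1$.

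\emph{Order $2$.} The involution $\epsilon=(x,y,-z,w)$ fixes an elliptic curve $E$ and two points $P_1,P_2$ over $(0:0:1)$. It has $(\tr,\det)=(-1,1)$. The other lift $\gamma\epsilon$ has $(1,-1)$.

\emph{Order $4$.} Since $\det h^2=1$, we may take $h^2=\epsilon$. The eigenvalues of $h$ are then $i,i,-i,-i$ and three signs, so the trace determines the determinant. If $h$ does not induce a homology, it is $(ix,-iy,z,w)$ or the product of this element with $\gamma$. The former fixes only $P_1,P_2$ and has $(\tr,\det)=(-1,1)$; the latter has $(1,-1)$. If $h$ induces a homology, then $h=(x,y,\pm iz,-w)$ because $E$ has index $2$. It has six fixed points and $(\tr,\det)=(3,1)$.

\emph{Order $8$.} Here $Q$ is the Fermat quartic and $h^2$ induces a homology. So the eigenvalues of $h$ are the primitive $8$-th roots of unity and three signs. On $E$ the element $h$ rotates with order $4$ and has two fixed points. If $h$ interchanges $P_1$ and $P_2$, then $(\tr,\det)=(-1,1)$. Otherwise $(\tr,\det)=(1,-1)$.

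\emph{Odd order.} The determinant is $1$. An element of order $3$ has four fixed points \cite[\S6]{Pr}, hence trace $1$. An element of order $7$ has trace $0$.

Let $n_3$ and $n_7$ count the elements of orders $3$ and $7$, and let $n_4$ count those inducing homologies of order $4$. Summing $\tr+\det$ over $G$ and using \ref{lefschetz}, we get $\sum\det h=8+4n_4+2n_3+n_7>0$. Thus the character $\det$ is trivial on $G$, and
\begin{equation}\label{count}
|G|=8+4n_4+2n_3+n_7.
\end{equation}
In particular all involutions are special. Since $\det\gamma=-1$, the group $G$ is determined by its image in $\Aut(Q)$.

If $7$ divides $|G|$, then \eqref{count} excludes the orders $7$ and $21$, leaving $PSL_2(\FF_7)$. Otherwise, if $3$ divides $|G|$, then $G$ has a normal subgroup $T\in\{1,\mu_2^2,\mu_4^2\}$ with quotient $\mu_3$ or $\Sym_3$, and $n_3=2|T|$. By \eqref{count} the quotient is $\Sym_3$ and $T\ne1$.

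In the remaining case $G$ embeds in $\mu_4\wr\mu_2$ and $|G|\ge8$. If $|G|=8$, then $n_4=0$. This excludes $\mu_8$, and also $\mu_4\times\mu_2$, which is diagonalizable and so contains a homology of order $4$. If $|G|=16$, then $n_4=2$, which excludes $\mu_4^2$. The groups $M_{16}$ and $\mu_4\wr\mu_2$ occur only for the Fermat quartic, and are unique up to conjugacy by Sylow's theorem. Finally, the smooth quartics invariant under $\mathbf Q_8$, $\Pi$, $\DD_4$ and $\Sym_4$ are those of rows 2 and 4.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{reduction}} for $d=2$]
By Lemma \ref{two-list} it remains to show that the model $X'$ is not a cubic, a quartic or a conic bundle. We keep the notation of the last proof.

Let $G=\mathbf Q_8$, with central involution $\epsilon$. Its elements of order $4$ fix exactly $P_1$ and $P_2$. They act on $E$, and hence on $E'$, as translations of order $2$. So $X'$ is not a cubic. By Lemma \ref{central}, $X'^\epsilon$ contains an invariant point or rational curve, which must lie outside $E'$. On a quartic $X'^\epsilon=E'$, a contradiction. On a conic bundle this point or curve lies in a fiber. But $G_F=\langle\epsilon\rangle$ by \ref{cb}, and $G_B\simeq\mu_2^2$ has no fixed point on $B$.

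Every other group in Lemma \ref{two-list} contains a subgroup $\mu_2^2$ with three special involutions. This is impossible on a cubic or a quartic, since in $\PP^3$ and $\PP^4$ the product of two distinct commuting homologies of order $2$ is not a homology. On a conic bundle it forces $G_F\simeq\mu_2^2$ by \ref{cb}. Then $G$ has only three involutions. So $G=M_{16}$, as the other groups contain $\DD_4$, and $G_B\simeq\mu_4$.

Let $\tau$, $\epsilon\tau$ be the non-central involutions of $M_{16}$. The set $\Delta_\tau\cap\Delta_{\epsilon\tau}$ has two elements and is $\mu_4$-invariant, so it is fixed pointwise. The node of either fiber is then fixed by the non-abelian group $G$, and $\epsilon$ acts there as $-1$. By Lemma \ref{central}, $G$ fixes a point of $X^\epsilon=E\cup\{P_1,P_2\}$. However, the elements of order $8$ interchange $P_1$ and $P_2$, and the non-cyclic group $G/\langle\epsilon\rangle$ acts faithfully on $E$. This is a contradiction.
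\end{proof}

\section{Del Pezzo surfaces of degree $1$}\label{section-1}
Special curves of index $5$ or $6$ do not occur on conic bundles or in degree $\ge2$. So Proposition \ref{reduction} for $d=1$ follows from the next lemma, applied to both surfaces.

\begin{lemma}
If $d=1$ and all special curves are elliptic, then $(X,G)$ is in row $1$ and has a special curve of index $5$ or $6$.
\end{lemma}
\begin{proof}
By \ref{dp}, $G\subset GL_2(\Bbbk)$ contains no non-trivial scalars. So it embeds in $PGL_2(\Bbbk)$ and does not contain $\mu_2^2$. Hence it is cyclic, or is $\DD_n$ with $n$ odd.

Let $\tilde X\to\PP^1$ be the elliptic fibration obtained by blowing up the base point of $|-K_X|$. The Euler numbers of its fibers $F_b$ are at most $2$ and add up to $12$. Minimality gives
\[
4=\Eu(\tilde X/G)=\sum_{b\in\PP^1/G}\Eu(F_b/G_b).
\]
An element with eigenvalue $\lambda$ on the line $b$ acts on $F_b$ by $(x,y)\mapsto(\lambda^{-2}x,\lambda^{-3}y)$. If $G_b$ acts non-trivially on $F_b$, the summand is $2$. A fiber fixed pointwise by a non-trivial automorphism of $X$ is smooth.

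For $G=\DD_n$, the eigenlines of the rotations contribute $2$, and so do the $(-1)$-eigenlines of the reflections. All singular fibers must therefore lie over these two orbits. The fiber over the $(-1)$-eigenline of a reflection $h$ is fixed pointwise by $-h$, so it is smooth. This leaves at most two singular fibers, which is impossible.

Thus $G=\mu_n$, and $n>1$. The non-invariant fibers contribute a positive amount, so one of the two invariant fibers is fixed pointwise. If $e$ is the Euler number of the other, then $4=2+(12-e)/n$. So $n=5$ or $6$. We may assume that $G$ acts on $u$ alone, and invariance of $f_4$ and $f_6$ gives row 1.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Conic bundles}\label{section-conic}
In this section $X\to B$ is a minimal $G$-conic bundle and $(X',G)$ is a minimal pair stably birational to it. We use the notation of \ref{cb}, with primes for objects on $X'$. We write $F$ for the class of a fiber and $F_b^\pm$ for the components of a degenerate fiber.

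\subsection*{Case of a special curve of genus $\ge2$}
\begin{theorem}\label{conic-1}
Assume that $X$ has a special curve of genus $\ge2$. Exclude the case where $G_F\simeq\mu_2^2$ and its involutions fix curves of genera $2,1,1$. Then every subgroup of $\Cr_2(\Bbbk)$ stably conjugate to $G$ is conjugate to $G$.
\end{theorem}

\begin{say}\label{beta}
Let $\sigma$ be a special involution with $g(C_\sigma)\ge2$. The curve $C'_\sigma\simeq C_\sigma$ is hyperelliptic of index $2$, so the model $X'$ is a conic bundle by \ref{dp}. The isomorphism $\varphi_{C_\sigma}$ induces $\beta_\sigma:B\to B'$ with
\[
\beta_\sigma(\Delta_\sigma)=\Delta'_\sigma,\qquad\beta_{h\sigma h^{-1}}\circ h=h\circ\beta_\sigma\quad(h\in G).
\]
By \ref{cb}, $G_F$ is generated by special involutions and by elements commuting with $\sigma$. Both kinds act trivially on $B'$. By symmetry $G_F=G'_F$. The main point is to compare the maps $\beta_\sigma$ for different $\sigma$.
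\end{say}

\begin{say}\label{support}
Let $H\subset G_F$, and let $V\subset\Pic(X)$ be generated by the components of fibers. Then $\Pic(X)/V=\ZZ$ and $V/\ZZ F=\bigoplus_b\ZZ(\chi_b)$, where $\chi_b(h)=-1$ exactly when $b\in\Delta_h$. Every $\xi\in H^1(H,\Pic(X))$ lifts to $H^1(H,V)$. We call the set $J$ of those $b$ where a chosen lift has non-zero image in $H^1(H,\ZZ(\chi_b))$ a \emph{support} of $\xi$.

Let $h\in H$ be special. The group $\Pic(C_h)[2]$ consists of the even subsets of $\Delta_h$ modulo complements. For $b\in\Delta_h$, the group $H^1(H,\ZZ(\chi_b))=\ZZ/2\ZZ$ restricts isomorphically to $\langle h\rangle$, and $F_b^+$ cuts out on $C_h$ the ramification point over $b$. Therefore $\res_{C_h}(\xi)$ is represented by $J\cap\Delta_h$.

Now let $\sigma\ne\tau$ be special, with $g(C_\sigma)\ge2$. Put $H=\langle\sigma,\tau\rangle$ and $\Lambda=\Delta_\sigma\cap\Delta_\tau$. Let $J=\{a,b\}$ be contained in $\Lambda$ or in $\Delta_\sigma\setminus\Lambda$. Then $\chi_a=\chi_b$ on $H$, and the cocycle
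\[
h\longmapsto\tfrac12\bigl(1-\chi_a(h)\bigr)(F_a^+-F_b^+)
\]
has support $J$. Let $J'\subset B'$ be a support of the corresponding class on $X'$. By Proposition \ref{transfer} and Lemma \ref{injective}, for special $h\in H$ we have, up to complement in $\Delta'_h$,
\begin{equation}\label{J}
J'\cap\Delta'_h=
\begin{cases}
\beta_h(J\cap\Delta_h)&\text{if }g(C_h)\ge2,\\
\emptyset&\text{if }J\cap\Delta_h=\emptyset.
\end{cases}
\end{equation}
For $J\subset\Delta_\sigma\setminus\Lambda$ it follows that $\beta_\sigma(J)\cap\Lambda'$ is empty or equal to $\Lambda'$. Hence
\begin{equation}\label{outside}
\beta_\sigma(\Delta_\sigma\setminus\Lambda)\subset\Delta'_\sigma\setminus\Lambda'
\quad\text{if }|\Delta_\sigma\setminus\Lambda|\ge2\text{ and }|\Lambda'|\ge3.
\end{equation}
\end{say}

\begin{lemma}\label{base}
Let $C_\sigma$ have maximal genus. Then $\beta_\sigma$ is $G$-equivariant, and $\beta_\sigma(\Delta_h)=\Delta'_h$ for all $h\in G_F$.
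\end{lemma}
\begin{proof}
Let $\tau\ne\sigma$ be special with $g(C_\tau)\ge2$. We show that $\beta_\tau=\beta_\sigma$. From $|\Delta_{\sigma\tau}|\le|\Delta_\sigma|$ we get $2|\Lambda|\ge|\Delta_\tau|\ge6$. The numbers $|\Delta_{\sigma\tau}|$ and $|\Delta'_{\sigma\tau}|$ are equal if $\sigma\tau$ is special, and are at most $2$ otherwise.

Suppose that $|\Delta_\tau\setminus\Lambda|\le1$. By the last remark the same holds on $X'$, so $|\Lambda|,|\Lambda'|\ge5$. For a pair $J\subset\Lambda$, the sets $\beta_\sigma(J)\cap\Lambda'$ and $\beta_\tau(J)\cap\Lambda'$ are equal or complementary in $\Lambda'$ by \eqref{J}. They are too small to be complementary. At least four points of $\Lambda$ are mapped by $\beta_\tau$ into $\Lambda'$, and $\beta_\sigma(J)=\beta_\tau(J)$ for all pairs of them. So the two maps agree at these points, and $\beta_\sigma=\beta_\tau$.

Suppose that $|\Delta_\tau\setminus\Lambda|\ge2$. Then $\sigma\tau$ is special and $|\Lambda|=|\Lambda'|$. By \eqref{outside}, $\beta_\sigma(\Lambda)=\Lambda'=\beta_\tau(\Lambda)$. For a pair $J\subset\Lambda$, the set $J'$ contains all or none of $\Delta'_{\sigma\tau}$. So in \eqref{J} the complement is taken for both $\sigma$ and $\tau$, or for neither. Thus $\beta_\sigma(J)=\beta_\tau(J)$. Since $|\Lambda|\ge3$, again $\beta_\sigma=\beta_\tau$.

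Equivariance now follows from \ref{beta}. The second assertion is clear if $G_F$ is generated by involutions fixing curves of genus $\ge2$. Otherwise $G_F=\{1,\sigma,\tau,\sigma\tau\}$, and we may assume that $(|\Delta_\sigma|,|\Delta_\tau|,|\Delta_{\sigma\tau}|)$ is $(8,4,4)$, $(6,4,2)$ or $(6,4,4)$. The last triple is the excluded case. For the other two, $\Delta_\tau\subset\Delta_\sigma$ on both surfaces, and \eqref{outside} gives $\beta_\sigma(\Delta_\tau)=\Delta'_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{conic-1}}]
Identify $B$ with $B'$ by Lemma \ref{base}, and put $K=\Bbbk(B)$. We get two embeddings $\rho,\rho':G\to PGL_2(K)\rtimes\Aut(B)$. They have the same projection to $\Aut(B)$ and the same $\det$ on $G_F$. Put $c_h=\rho'(h)\rho(h)^{-1}\in PGL_2(K)$. We are free to conjugate $\rho$ and $\rho'$ by elements of $PGL_2(K)$.

Let $G_F\simeq\mu_2^2$. Two generators lift to anticommuting matrices, whose squares are prescribed by $\det$. By the Skolem--Noether theorem we may assume that $\rho=\rho'$ on $G_F$. Then $c_h$ centralizes $\rho(G_F)$, so it lies in $\rho(G_F)$. Hence $\rho'(G)=\rho(G)$.

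In the other cases we may assume that both images of $G_F$ equal
\[
D_m=\{y\mapsto\zeta y,\ \ y\mapsto\zeta P/y\mid\zeta^m=1\},
\]
where $P\in K^*$ represents $\det\sigma$, and $m=1$ or $m\ge3$. For $m\ge3$ the normalizer of $D_m$ in $PGL_2(K)$ is $D_{2m}$, so $c_h\in D_{2m}$.

If $m$ is even, the elements of $D_{2m}\setminus D_m$ interchange the two conjugacy classes of reflections of $D_m$. Each of $\rho(h)$ and $\rho'(h)$ interchanges them exactly when $h$ interchanges the two classes in $G_F$. So $c_h\in D_m$ and the images coincide.

If $m$ is odd, we may assume that $\rho(\sigma)=\rho'(\sigma)$ is $y\mapsto P/y$. We have $G=G_F\cdot Z$, where $Z$ is the centralizer of $\sigma$. The map $\varphi_{C_\sigma}$ becomes an automorphism of the hyperelliptic curve $y^2=P$ over $B$, so it commutes with all automorphisms of this curve. Hence $c_h$ fixes the curve pointwise for $h\in Z$. For $m\ge3$ this gives $c_h\in\langle\rho(\sigma)\rangle$, and the images coincide.

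For $m=1$, the $c_h$ form a cocycle of $G_B=\operatorname{Gal}(K/K^G)$ with values in $T(K)$, where $T\subset PGL_2$ is the torus fixing $\pm\sqrt P$. Conjugation by $\rho$ descends $T$ to the $C_1$-field $K^G$, over which tori have trivial $H^1$ \cite[III.2.3]{Se}. So $\rho$ and $\rho'$ are conjugate.
\end{proof}

\subsection*{Case of no special curves}
Recall from \cite[\S5]{DI} that a conic bundle is \emph{exceptional} if it has $2k$ degenerate fibers and two disjoint sections $C_1,C_2$ of self-intersection $-k$. We call $G$ \emph{exceptional} if it has no special curves and has such a minimal model with $k\ge2$. The action on $\{C_1,C_2\}$ defines $\chi:G\to\{\pm1\}$. An element preserving a degenerate fiber interchanges its components exactly when $\chi=-1$ on it. By \ref{cb}, $G_F$ lies in $\ker\chi$, so it is cyclic. Conjugation by $h\in G$ raises its elements to the power $\chi(h)$.

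\begin{theorem}\label{conic-2}
Let $G$ be exceptional. A subgroup $G'\subset\Cr_2(\Bbbk)$ is stably conjugate to $G$ if and only if it is exceptional and the triples $(G,G_F,\chi)$ and $(G',G'_F,\chi')$ are isomorphic. In this case the groups are conjugate in $\Cr_3(\Bbbk)$.
\end{theorem}

\begin{say}\label{node}
On any conic bundle, an element $\delta$ of finite order that interchanges the components of a fiber has twice the order of its image in $\Aut(B)$. Indeed, on the tangent plane at the node $\delta^2$ is a scalar, and $\delta$ acts on the tangent line to $B$ by the same scalar.

So for exceptional $G$ the group $G_F$ contains an involution $\epsilon$, which is central in $G$. Its fixed locus consists of $C_1$, $C_2$ and the nodes. At least four points of $B$ have non-trivial stabilizer in $G_B$, and $\chi$ is a non-trivial character of $G_B$. Hence $G_B$ is dihedral or $\Sym_4$, and has no fixed point on $B$.
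\end{say}

\begin{proof}[Proof of necessity]
For a central involution $u\in G$, let $\mathcal S(u)$ be the set of maximal members among the stabilizers of components of $X^u$. By Lemma \ref{central} this set is the same for $X'$.

The set $\mathcal S(\epsilon)$ consists of $\ker\chi$ and the stabilizers $G_b$ of the degenerate fibers, of which at least $k$ are distinct. These groups generate $G$, and their intersection is $G_F$. If $u\ne\epsilon$, then $X^u$ lies in two fibers interchanged by $G$, so the members of $\mathcal S(u)$ lie in one subgroup of index $2$. In particular $G\notin\mathcal S(u)$ for every $u$.

We first show that $K_{X'}^2\le4$. Otherwise $H^1(H,\Pic(X'))=0$ for all $H\subset G$, and we may take $X'$ to be $\PP^2$, $\FF_n$, or a del Pezzo surface of degree $5$ or $6$ (see \cite[\S3]{Pr}).

If $k\ge3$, then $X'^\epsilon$ has at least five components, two of them with stabilizer $\ker\chi$. An involution with finite fixed locus has four fixed points, by the holomorphic Lefschetz formula. So there is a fixed curve and $\Eu(X'^\epsilon)\ge6$. Then $\epsilon$ acts trivially on $\Pic(X')$, the degree is $6$, and $\epsilon$ lies in the torus. But such an involution fixes only two curves and two further points.

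If $k=2$, the $G_b$ generate a group $H$ with $H/G_F\simeq\mu_2^2$. The degenerate fibers form two $H$-orbits $\{1,2\}$ and $\{3,4\}$, and $H_0=H\cap\ker\chi$ is transitive on each. Let the $F_i^+$ meet $C_1$, and put $L_1=F_1^++F_2^+-F$, $L_2=F_3^++F_4^+-F$. Then $\Pic(X)^{H_0}$ has basis $F,C_1,L_1,L_2$. The group $H/H_0$ acts by $L_i\mapsto-L_i$ and $C_1\mapsto C_1+L_1+L_2$. So $H^1(H/H_0,\Pic(X)^{H_0})=\ZZ/2\ZZ$, and $H^1(H,\Pic(X))\ne0$ by inflation. This is again a contradiction.

Thus $K_{X'}^2\le4$. We may assume that $X'$ is a conic bundle: the only minimal del Pezzo surface of degree $\le4$ without special curves becomes a minimal conic bundle after blowing up a fixed point \cite[\S4]{Pr}. By \ref{node}, $G'_F\ne1$.

Suppose that $G$ acts faithfully on $\Pic(X')$. Then $\det$ is injective on $G'_F$, and $|\Delta'_h|=2$ for $h\ne1$. If $G'_F=\langle u\rangle$, the fixed bisection gives $G\in\mathcal S(u)$. If $G'_F\simeq\mu_2^2$, it cannot act faithfully on a component of a fiber while fixing the node. So all degenerate fibers lie over $\bigcup\Delta'_h$, and there are only three of them. Both cases are impossible. Hence the action on $\Pic(X')$ is not faithful, and $X'$ is exceptional by \cite[Proposition 5.5]{DI}.

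The description of the sets $\mathcal S(u)$ now gives $\epsilon'=\epsilon$ and $G'_F=G_F$. Suppose that $\chi'\ne\chi$. Then each of $\ker\chi$, $\ker\chi'$ is the stabilizer of a fiber of the other surface. So $G_B$ has two cyclic subgroups of index $2$, that is, $G_B\simeq\mu_2^2$. The conjugation action on $G_F$ forces $|G_F|=2$. By \ref{node} the three members of $\mathcal S(\epsilon)$ are cyclic of order $4$. Thus $G\simeq\mathbf Q_8$, and an automorphism of $G$ takes $\chi$ to $\chi'$.
\end{proof}

\begin{proof}[Proof of sufficiency]
Identify the two triples. We first make the actions on the bases agree. All faithful actions of $\Sym_4$, or of $\mu_2^2$, on $\PP^1$ are conjugate. Two faithful actions of $\DD_n=\langle r,s\rangle$ are conjugate up to an automorphism $r\mapsto r^l$, $s\mapsto s$, where $l$ can be chosen prime to $|G|$. We lift this automorphism to the triple.

Choose lifts of $r,s$ to $G$ and denote them by the same letters. If $\chi(r)=1$, then $\ker\chi$ is abelian and $s^2\in\langle\epsilon\rangle$. Take the $l$-th power map on $\ker\chi$ and fix $s$. If $\chi(r)=-1$, then $r^n\in\langle\epsilon\rangle$ and $srs^{-1}=cr^{-1}$ with $c\in G_F$. Since $l$ is odd, $(cr^{-1})^l=cr^{-l}$. So we can send $r$ to $r^l$ and fix $s$ and $G_F$.

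We may now assume that $B=B'$ as $G$-curves. Put $K=\Bbbk(B)$. Write $\Bbbk(X)=K(y)$ and $\Bbbk(X')=K(y')$, with the two sections at $0$ and $\infty$. An element $h$ sends $y$ to a $K^*$-multiple of $y^{\chi(h)}$, and similarly for $y'$. The group $G_F$ acts on $y$ and $y'$ by faithful characters, so $q=y'/y^e$ is $G_F$-invariant for some $e$.

The subfield $K(q)\subset K(y,y')$ is $G$-stable, and $K(q)^G$ is the function field of a conic over $K^G$. By Tsen's theorem $K(q)=K(v)$ with $v$ invariant. So $K(y,y')=\Bbbk(X)(v)$. By symmetry $K(y,y')=\Bbbk(X')(v')$ with $v'$ invariant.
\end{proof}

\begin{example}
Let $\zeta$ be a primitive $50$-th root of unity. For $j=1,3$, let $G_j$ act on the surface $xy=t^5-t^{-5}$ with generators
\[
r_j:(x,y,t)\mapsto(\zeta^{-j}x,\zeta^jy,\zeta^{10}t),\qquad s:(x,y,t)\mapsto(y,-x,t^{-1}).
\]
These are exceptional groups with $k=5$. Both are binary dihedral of order $100$, with $G_F=\langle r_j^5\rangle$ and $\ker\chi=\langle r_j\rangle$. By Theorem \ref{conic-2} they are conjugate in $\Cr_3(\Bbbk)$.

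They are not conjugate in $\Cr_2(\Bbbk)$. Minimal conic bundles with $K_X^2\le0$ are birationally superrigid \cite[\S7]{DI}, so a conjugating map preserves the fibration. It normalizes $G_F$ and $G_B$, so it has the form $t\mapsto ct^{\pm1}$, $y\mapsto a(t)y^{\pm1}$. If $a(\zeta^{10}t)/a(t)$ is constant, it is a fifth root of unity. Hence the image of $r_1$ in $G_3$ would multiply $t$ by $\zeta^{\pm10}$ and $y$ by $\zeta^e$, with $e\equiv\pm1\pmod5$. But the elements of $G_3$ acting on $t$ in this way have $e\equiv\pm3\pmod5$.
\end{example}

\begin{thebibliography}{LPR}
\bibitem[BB]{BB} L. Bayle and A. Beauville. Birational involutions of $\PP^2$. \emph{Asian J. Math.} 4 (2000), 11--17.
\bibitem[Be]{Be} A. Beauville. $p$-elementary subgroups of the Cremona group. \emph{J. Algebra} 314 (2007), 553--564.
\bibitem[Bl]{Bl} J. Blanc. Elements and cyclic subgroups of finite order of the Cremona group. \emph{Comment. Math. Helv.} 86 (2011), 469--497.
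\bibitem[BP]{BP} F. Bogomolov and Yu. Prokhorov. On stable conjugacy of finite subgroups of the plane Cremona group, I. arXiv:1306.3045.
\bibitem[dF]{dF} T. de Fernex. On planar Cremona maps of prime order. \emph{Nagoya Math. J.} 174 (2004), 1--28.
\bibitem[Do]{Do} I. Dolgachev. \emph{Classical algebraic geometry: a modern view}. Cambridge University Press, 2012.
\bibitem[DI]{DI} I. Dolgachev and V. Iskovskikh. Finite subgroups of the plane Cremona group. In \emph{Algebra, arithmetic, and geometry}, Vol.~I, Progr. Math. 269, Birkh\"auser, 2009, 443--548.
\bibitem[KS]{KS} J. Koll\'ar and E. Szab\'o. Fixed points of group actions and rational maps. \emph{Canad. J. Math.} 52 (2000), 1054--1056.
\bibitem[KT]{KT} A. Kresch and Yu. Tschinkel. Cohomology of finite subgroups of the plane Cremona group. Preprint, 2022.
\bibitem[LPR]{LPR} N. Lemire, V. Popov and Z. Reichstein. Cayley groups. \emph{J. Amer. Math. Soc.} 19 (2006), 921--967.
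\bibitem[PSY]{PSY} A. Pinardin, A. Sarikyan and E. Yasinsky. Linearization problem for finite subgroups of the plane Cremona group. arXiv:2412.12022.
\bibitem[Pr]{Pr} Yu. Prokhorov. On stable conjugacy of finite subgroups of the plane Cremona group, II. arXiv:1308.5698.
\bibitem[Se]{Se} J.-P. Serre. \emph{Galois cohomology}. Springer, 1997.
\bibitem[Sh]{Sh} E. Shinder. The Bogomolov--Prokhorov invariant of surfaces as equivariant cohomology. \emph{Bull. Korean Math. Soc.} 54 (2017).
\bibitem[TZ]{TZ} Yu. Tschinkel and Zh. Zhang. Universal torsors over quartic del Pezzo surfaces and stable rationality. arXiv:2608.20029.
\end{thebibliography}
\end{document}
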